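\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\He}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Hecke topological quantum field theories\\ from colorings of marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fock, Tatitscheff and Thomas that the
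Hecke algebra of a finite Coxeter system defines a two-dimensional topological
quantum field theory on ciliated surfaces. Their sum over labels of edges is
rewritten as a sum over colors of marked points, in which the triangulation no
longer appears. This one computation also yields their formula in terms of
Schur elements. The argument adapts the matrix-unit evaluation of lattice field
theories. It needs the spectral theorem and Euler's formula, but no moves
between triangulations and no normal form for surfaces.
\end{abstract}

\section{Introduction}

The Hecke algebra $\He$ of a finite Coxeter system $(W,S)$ deforms the group
ring of $W$ over $\Z[v^{\pm1}]$. Fock, Tatitscheff and Thomas \cite{FTT} use
its structure constants $c_{xyz}$ to attach a Laurent polynomial
\begin{equation}\label{Eq:intro}
P_{\Sigma}=\sum\prod_f c_f
\end{equation}
to a triangulated ciliated surface $\Sigma$ with labeled boundary. Here one sums
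over the ways to put an element of $W$ on each internal edge, and $c_f$ is the
structure constant read on the triangle $f$. The result which they single out
as their main one, together with the invariance statement on which it rests,
is the following \cite[Theorems 1 and 4]{FTT} (see Corollary~\ref{Coro:inv}
and Theorem~\ref{Thm:TQFT}):

\begin{introthm}\label{Intro:TQFT}
For every finite Coxeter system, the sum \eqref{Eq:intro} is the same for all
triangulations of $\Sigma$. The resulting tensors form a topological quantum
field theory (TQFT) over $\Z[v^{\pm1}]$ in the sense of Atiyah \cite{At}.
\end{introthm}

They then evaluate this theory \cite[Theorem 5]{FTT} (see
Theorem~\ref{Thm:formula}):

\begin{introthm}\label{Intro:formula}
Let $\Sigma$ be connected, of genus $g$, with $k$ punctures and $n$ boundary
circles. Let $b_1,\dots,b_n\in\He$ be the products of the labels along these
circles. Then
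\[
P_\Sigma=\sum_\lambda(\dim V_\lambda)^k\,s_\lambda^{2g-2+k+n}\,
\chi_\lambda(b_1)\cdots\chi_\lambda(b_n),
\]
where the $V_\lambda$ are the irreducible representations, with characters
$\chi_\lambda$ and Schur elements $s_\lambda$.
\end{introthm}

A state sum is compatible with gluing by construction, so the difficulty in
Theorem~\ref{Intro:TQFT} is to compare two triangulations. In \cite{FTT},
associativity takes care of one flip. The rest is delegated to the topological
theorem that flips connect all triangulations, for which see \cite{Ha}.
Theorem~\ref{Intro:formula} is then obtained by a second argument, which uses a
standard polygonal presentation of the surface and the expansion of two kinds
of Casimir elements in the center of $\He$.

The general theory of open TQFTs offers other routes to
Theorem~\ref{Intro:TQFT}. They go through moves between cut systems \cite{AN},
handle decompositions \cite{LP1}, or Pachner moves and shellings \cite{LP2}.
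The most elementary one we know is due to Doubek \cite{Do}. He defines the
invariant by a normal form, proves that the choices in this form do not matter,
and checks three types of gluing.

\bigskip
In this note two triangulations are never compared. We compute
\eqref{Eq:intro} on an arbitrary one and find Theorem~\ref{Intro:formula}, of
which Theorem~\ref{Intro:TQFT} is a consequence. There are two steps.
\begin{enumerate}
\item Take for $v$ a transcendental real number, which loses no information.
The generators of $\He$ then act by real symmetric matrices, so the
complexified algebra has a basis of matrix units $E_{ij}$.
\item Read the label $E_{ij}$ on an edge as a color $i$ at one end and a color
$j$ at the other. A triangle has nonzero weight exactly when the colors agree
at its corners. What remains is one color for each marked point.
\end{enumerate}
There is no induction on the surface and no distinction of cases.

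The idea of the second step is not new. It is the double line rule of 't~Hooft
\cite{tH}, and it is the usual way to evaluate the lattice theories of
\cite{BP,FHK}; see also \cite{MY}. Our closest model is Snyder's proof of
Mednykh's formula \cite{Sn}. He makes this computation for closed surfaces and
the regular trace of a semisimple algebra, after deriving invariance from
Pachner moves. Our contribution is to carry it out with cilia, arbitrary
boundary labels and the standard trace of $\He$, and to let it replace both the
invariance proof and the evaluation in \cite{FTT}, over $\Z[v^{\pm1}]$.
The algebraic facts of the first step are classical. We prove them, so that the
whole length of the argument is visible, and we use no result of \cite{FTT}.

\paragraph{Notations.}
We write $R=\Z[v^{\pm1}]$, $q=v^{-2}$ and $Q=v^{-1}-v$. The length function of
$W$ is $\ell$. A star denotes a dual module, and a dagger an adjoint operator.

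\section{Preliminaries}

We realize the Hecke algebra as an algebra of operators, construct its matrix
units, and fix our conventions for surfaces.

\subsection{The standard basis and the trace}

The algebra $\He$ is a free $R$-module with a basis $(h_w)_{w\in W}$, where
$h_1=1$ and $h_w=h_{s_1}\cdots h_{s_m}$ for every reduced expression
$w=s_1\cdots s_m$; see \cite[\S4.4]{GP}. If $s\in S$ and $\ell(sw)>\ell(w)$, then
\begin{equation}\label{Eq:mult}
h_sh_w=h_{sw},\qquad h_sh_{sw}=h_w+Qh_{sw}.
\end{equation}
The \textbf{standard trace} $\tr(a)$ is the coefficient of $h_1$ in $a$.

From now on we identify $v$ with a transcendental real number. Thus $R$ is a
subring of $\mathbb{R}$, and \emph{two Laurent polynomials are equal as soon as
they are equal as numbers}. The algebra $\He$ embeds in $A=\C\otimes_R\He$.
We give $A$ the Hermitian product, linear in the second variable, for which
$(h_w)$ is orthonormal. We identify $a\in A$ with the operator of left
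multiplication by $a$.

\begin{lemma}\label{Lem:trace}
For $x,y\in W$ one has $h_x^\dagger=h_{x^{-1}}$ and
$\tr(h_xh_y)=\delta_{x^{-1},y}$. In particular $A$ is stable under $\dagger$,
and $\tr(ab)$ is a symmetric perfect pairing on $\He$ and on $A$.
\end{lemma}

\begin{proof}
By \eqref{Eq:mult}, the matrix of $h_s$ is a direct sum of real symmetric blocks
$\left(\begin{smallmatrix}0&1\\1&Q\end{smallmatrix}\right)$. So
$h_s^\dagger=h_s$, and reversing a reduced expression gives
$h_x^\dagger=h_{x^{-1}}$. Hence
$\tr(h_xh_y)=\langle 1,h_xh_y\rangle=\langle h_{x^{-1}},h_y\rangle$.
\end{proof}

It follows that $\tr(h_xh_yh_z)$ is the coefficient of $h_{z^{-1}}$ in $h_xh_y$.
This coefficient is the structure constant $c_{xyz}$ of \cite{FTT}.

\subsection{Matrix units and Schur elements}

The next lemma is Wedderburn's theorem for an algebra of operators stable under
adjoints, with its textbook proof.

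\begin{lemma}\label{Lem:units}
There are a finite set $I$, partitioned into classes $I_\lambda$, and a basis
$(E_{ij})$ of $A$, indexed by the pairs $i,j$ lying in a common class, such that
$E_{ij}E_{i'j'}=\delta_{ji'}E_{ij'}$.
\end{lemma}

\begin{proof}
Write $1=\sum_{i\in I}p_i$, where the $p_i\in A$ are nonzero, mutually
orthogonal, self-adjoint projections and $I$ is as large as possible. The
spectral projections of a self-adjoint element of $p_iAp_i$, acting on the image
of $p_i$, lie in $p_iAp_i$. By maximality such an element is a multiple of
$p_i$. Self-adjoint elements span $p_iAp_i$, so $p_iAp_i=\C p_i$.

A nonzero $u\in p_iAp_j$ can therefore be rescaled so that $u^\dagger u=p_j$.
Left multiplication by $u$ then embeds $p_jAp_r$ in $p_iAp_r$ for every $r$.
Hence the reflexive and symmetric relation $p_iAp_j\neq0$ is transitive, and the
choice $r=i$ shows that these spaces have dimension at most one. In each
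equivalence class $I_\lambda$ fix an element $o$, and for $i\in I_\lambda$ choose
$u_i\in p_iAp_o$ with $u_i^\dagger u_i=p_o$. The elements
$E_{ij}=u_iu_j^\dagger\in p_iAp_j$ multiply as stated. They are nonzero because
$u_i^\dagger E_{ij}u_j=p_o$, so they form a basis of
$A=\bigoplus_{i,j}p_iAp_j$.
\end{proof}

We call the elements of $I$ \textbf{colors}, and write $a=\sum a_{ij}E_{ij}$ for
$a\in A$. The irreducible representations of $A$ are the spaces
$V_\lambda=\C^{I_\lambda}$, on which $a$ acts by the matrix
$(a_{ij})_{i,j\in I_\lambda}$. Their characters are
$\chi_\lambda(a)=\sum_{i\in I_\lambda}a_{ii}$.

For $i\neq j$ in $I_\lambda$, the trace vanishes on the commutators
$E_{ij}=[E_{ii},E_{ij}]$ and $E_{ii}-E_{jj}=[E_{ij},E_{ji}]$. It cannot vanish
on a whole block, since the pairing is perfect. So there are nonzero numbers
$s_\lambda$ with
\begin{equation}\label{Eq:schur}
\tr(E_{ij})=\delta_{ij}/s_\lambda\qquad(i,j\in I_\lambda).
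\end{equation}
This says that $\tr=\sum_\lambda\chi_\lambda/s_\lambda$, which is the defining
property of the \textbf{Schur elements}. Finally,
\begin{equation}\label{Eq:casimir}
\sum_{w\in W}h_w\otimes h_{w^{-1}}
=\sum_\lambda s_\lambda\sum_{i,j\in I_\lambda}E_{ij}\otimes E_{ji}.
\end{equation}
Indeed, the isomorphism $A\otimes A\to\End_\C(A)$ which sends $b\otimes b'$ to
$a\mapsto\tr(ab')\,b$ takes both sides to the identity, by
Lemma~\ref{Lem:trace} and \eqref{Eq:schur}.

\begin{Remark}
Since $v$ is transcendental, every algebraic extension of $\mathbb{Q}(v)$ embeds
in $\C$ over $\mathbb{Q}(v)$. So $\chi_\lambda$ and $s_\lambda$ are the
characters and Schur elements of the generic Hecke algebra over a splitting
field, as in \cite{FTT}.
\end{Remark}

\subsection{Ciliated surfaces and their decompositions}

A \textbf{ciliated surface} is a compact oriented surface $\Sigma$ with a finite
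set $M$ of marked points, which meets every connected component and every
boundary circle. Marked points are called \emph{punctures} in the interior and
\emph{cilia} on the boundary. The cilia cut the boundary into \emph{segments}.
With the orientation induced by $\Sigma$, a segment $e$ runs from a cilium $e^-$
to a cilium $e^+$, possibly the same one.

A \textbf{decomposition} $\mathsf T$ presents $\Sigma$ as a finite family of
oriented polygons, some of whose sides are glued in pairs by
orientation-reversing maps, in such a way that $M$ is the image of the set of
corners. Thus $M$ is the set of corners modulo the identifications of ends of
glued sides. A glued pair is an \emph{internal edge}, and the other sides are the
segments. Two sides of the same polygon may be glued.

The triangulations used in \cite{FTT} are the decompositions into triangles.
We allow any positive number of sides, which costs nothing. It brings in the
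four connected ciliated surfaces having no triangulation: the monogon, the
bigon, and the spheres with one or two punctures (two monogons, or a folded
bigon). The bigon will be the identity cobordism.

Let $\Sigma$ be connected, of genus $g$, with $k$ punctures, $n$ boundary circles
and $c$ cilia. If $\mathsf T$ has $N_1$ internal edges and $N_2$ polygons, then
Euler's formula reads $(k+c)-(N_1+c)+N_2=2-2g-n$, that is,
\begin{equation}\label{Eq:euler}
N_1-N_2=2g-2+k+n.
\end{equation}

\section{The polynomial and its explicit expression}

We recall the state sum, with arbitrary elements of $\He$ on the boundary, and
compute it.

\subsection{Labels on edges}

\begin{definition}\label{Def:sum}
Let $\mathsf T$ be a decomposition of $\Sigma$, and let $a=(a_e)$ assign an
element of $\He$ to each segment. For each internal edge choose $w\in W$, and
label its two sides by $h_w$ and $h_{w^{-1}}$. Let $a_f$ be the product of the
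labels around the polygon $f$, in the order given by its orientation. Summing
over all choices, we set
\[
P_{\mathsf T}(a)=\sum\prod_f\tr(a_f)\in R.
\]
\end{definition}

The starting point of $a_f$ is irrelevant because $\tr(ab)=\tr(ba)$. It does not
matter which side of an edge receives $h_w$, since $w$ can be replaced by
$w^{-1}$. For a triangulation with boundary labels in the standard basis, this is
the sum \eqref{Eq:intro}. For general labels it is the multilinear extension
considered in \cite[\S5]{FTT}.

\subsection{Colors on marked points}

\begin{thm}\label{Thm:formula}
Let $\Sigma$ be connected, of genus $g$, with $k$ punctures and $n$ boundary
circles. Let $b_r$ be the ordered product of the labels along the $r$-th circle,
starting from any cilium. For every decomposition $\mathsf T$ of $\Sigma$,
\begin{align}
P_{\mathsf T}(a)
&=\sum_\lambda s_\lambda^{2g-2+k+n}\sum_{\kappa:M\to I_\lambda}\
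\prod_{\text{segments }e}(a_e)_{\kappa(e^-)\,\kappa(e^+)}\label{Eq:colors}\\
&=\sum_\lambda(\dim V_\lambda)^k\,s_\lambda^{2g-2+k+n}\,
\chi_\lambda(b_1)\cdots\chi_\lambda(b_n).\label{Eq:explicit}
\end{align}
\end{thm}

\begin{proof}
The product $\prod_f\tr(a_f)$ is linear in the label of each side. So we may
apply \eqref{Eq:casimir} on each internal edge, and expand
$a_e=\sum(a_e)_{ij}E_{ij}$ on each segment. In a term of the resulting sum, every
side of every polygon carries a matrix unit. If this unit is $E_{ij}$, give the
color $i$ to the initial end of the side and the color $j$ to its final end.
\begin{itemize}
\item Two glued sides carry $E_{ij}$ and $E_{ji}$ and run in opposite
directions. This says exactly that identified ends have the same color. The
edge contributes the factor $s_\lambda$, where $i,j\in I_\lambda$.
\item A polygon contributes $\tr(E_{i_1j_1}\cdots E_{i_mj_m})$. By
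Lemma~\ref{Lem:units} and \eqref{Eq:schur}, this vanishes unless
$j_1=i_2,\ \dots,\ j_m=i_1$, that is, unless the two colors at each corner
agree. In that case all these colors lie in one class $I_\lambda$, and the
factor is $1/s_\lambda$.
\end{itemize}
The terms in which no polygon vanishes therefore correspond bijectively to the
maps $\kappa:M\to I$ which send the two ends of every side into a common class.
As $\Sigma$ is connected, so is the graph formed by the sides. Hence these maps
are exactly the maps $\kappa:M\to I_\lambda$, for the various $\lambda$. The
term of $\kappa$ equals
\[
s_\lambda^{N_1-N_2}\prod_e(a_e)_{\kappa(e^-)\,\kappa(e^+)},
\]
and \eqref{Eq:euler} gives \eqref{Eq:colors}.

The color of a puncture does not occur in this product, so summing over it gives
the factor $\#I_\lambda=\dim V_\lambda$. Summing over the colors of the cilia on
the $r$-th circle gives the trace of a product of matrices, namely
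$\chi_\lambda(b_r)$. This proves \eqref{Eq:explicit}.
\end{proof}

\begin{coro}\label{Coro:inv}
For every ciliated surface $\Sigma$, the Laurent polynomial
$P_\Sigma(a):=P_{\mathsf T}(a)$ does not depend on $\mathsf T$. It is invariant
under orientation-preserving homeomorphisms respecting the marked points and
the labels. For the surface $\overline\Sigma$ with the opposite orientation,
$P_{\overline\Sigma}(a^\dagger)=P_\Sigma(a)$.
\end{coro}

\begin{proof}
The state sum is the product of those of the connected components. For each
component, \eqref{Eq:explicit} involves only $g$, $k$ and the cyclic sequences of
boundary labels. This gives the first two claims as equalities of numbers, hence
as equalities in $R$.

On $\He$, the map $\dagger$ is the $R$-linear anti-automorphism
$h_w\mapsto h_{w^{-1}}$, which preserves $\tr$. So each factor $\tr(a_f)$ is
unchanged if we reverse $f$ and apply $\dagger$ to its labels. On the internal
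edges this only permutes the choices in Definition~\ref{Def:sum}.
\end{proof}

\begin{example}
For $W=\mathfrak S_2$ the projections are $(v+h_s)/(v+v^{-1})$ and
$(v^{-1}-h_s)/(v+v^{-1})$, so the Schur elements are $1+q$ and $1+q^{-1}$. For
the sphere with three punctures, \eqref{Eq:explicit} gives $q+2+q^{-1}$. Gluing
two triangles along their boundaries gives directly
$\sum_{x,y,z}c_{xyz}^2=1+3+Q^2$, which is the same polynomial.
\end{example}

\section{The topological quantum field theory}

It remains to translate Corollary~\ref{Coro:inv} into the language of \cite{At}.

\subsection{Cobordisms and tensors}

We follow \cite[\S5]{FTT}. An object $X$ is a finite disjoint union of positively
or negatively oriented segments, and $\overline X$ is obtained by changing all
signs. The module $F(X)$ is the tensor product over $R$ of one copy of $\He$ for
each positive segment and one copy of $\He^*$ for each negative one.

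A cobordism from $X$ to $Y$ is a ciliated surface $\Sigma$ whose family of
segments $\partial\Sigma$ is identified with $\overline X\sqcup Y$. Cobordisms
are composed by gluing segments. Marked points stay marked, so a cilium which
ends up in the interior becomes a puncture.

By Lemma~\ref{Lem:trace}, the map $\iota:\He\to\He^*$ given by
$\iota(a)=\tr(a\,\cdot\,)$ is an isomorphism of $R$-modules, with inverse
$\psi\mapsto\sum_w\psi(h_{w^{-1}})h_w$. Thus
\begin{equation}\label{Eq:contraction}
\varphi(\iota^{-1}\psi)=\sum_{w\in W}\varphi(h_w)\,\psi(h_{w^{-1}})
\qquad(\varphi,\psi\in\He^*).
\end{equation}
The multilinear form $P_\Sigma$ is a tensor with one factor $\He^*$ for each
segment. Applying $\iota^{-1}$ at the positive segments gives the tensor
$F(\Sigma)\in F(\partial\Sigma)$ of \cite{FTT}. For a cobordism from $X$ to $Y$,
it lies in $F(X)^*\otimes F(Y)=\Hom_R(F(X),F(Y))$.

\subsection{The axioms}

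\begin{thm}\label{Thm:TQFT}
For every finite Coxeter system, $F$ is a TQFT over $R$. More precisely:
\begin{enumerate}
\item \emph{(Functoriality.)} Isomorphisms of objects act by permuting tensor
factors, and an orientation-preserving homeomorphism $\Sigma\to\Sigma'$ of
ciliated surfaces, respecting the signs, takes $F(\Sigma)$ to $F(\Sigma')$.
\item \emph{(Involutivity.)} $F(\overline X)=F(X)^*$.
\item \emph{(Multiplicativity.)} $F$ takes disjoint unions to tensor products.
If $\Sigma'$ is obtained from $\Sigma$, connected or not, by gluing a positive
segment to a negative one, then $F(\Sigma')$ is the contraction of $F(\Sigma)$
in the two corresponding factors. In particular $F$ respects composition.
\item \emph{(Normalization.)} The empty object is sent to $R$, the empty surface
to $1$, and identity cobordisms to identity maps.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary~\ref{Coro:inv}, the tensor $F(\Sigma)$ is well defined and
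satisfies~(1). Property~(2) holds because $\He$ is free of finite rank. The
statements on disjoint unions and empty sets follow from the definitions.

For gluing, take any decomposition of $\Sigma$. The same polygons decompose
$\Sigma'$, with one more internal edge. By Corollary~\ref{Coro:inv} we may use
them to compute $P_{\Sigma'}$, and Definition~\ref{Def:sum} gives
\[
P_{\Sigma'}(a)=\sum_{w\in W}P_\Sigma(a,h_w,h_{w^{-1}}).
\]
By \eqref{Eq:contraction} this is the stated contraction. A composition of
cobordisms is a disjoint union followed by finitely many such gluings.

Finally, the identity cobordism of a segment is the bigon. Its form is
$\tr(ab)=\iota(a)(b)$, so the associated map is $\iota^{-1}\iota$ for a positive
segment and $\iota\,\iota^{-1}$ for a negative one.
\end{proof}

This completes the proofs of Theorems~\ref{Intro:TQFT} and~\ref{Intro:formula}.

\section{Complements and perspectives}

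\paragraph{The symmetry in $q$.}
For Weyl groups, \cite[Corollary 3]{FTT} deduces a symmetry of the invariant from
a graphical calculus. It can also be read off \eqref{Eq:mult}, for every finite
Coxeter group.

\begin{prop}
If $\Sigma$ has no boundary, then $P_\Sigma\in\Z_{\geq0}[Q^2]$. In particular
$P_\Sigma$ is a Laurent polynomial in $q$, unchanged by $q\mapsto q^{-1}$.
\end{prop}

\begin{proof}
Give $Q^dh_w$ the parity of $d+\ell(w)$. By \eqref{Eq:mult}, multiplication by
$h_s$ sends such a monomial to a sum of monomials of the opposite parity. Hence
$\tr(h_{w_1}\cdots h_{w_m})$ is a sum of powers $Q^d$ with
$d\equiv\ell(w_1)+\dots+\ell(w_m)$ modulo $2$. In the product over all polygons,
each edge contributes $\ell(w)+\ell(w^{-1})$, which is even. It remains to note
that $Q^2=q-2+q^{-1}$.
\end{proof}

\paragraph{Other algebras.}
The proof of Theorem~\ref{Thm:formula} uses only a symmetric perfect trace
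pairing and a basis of matrix units. So the formula and the TQFT axioms hold for
every symmetric algebra, free of finite rank over an integral domain, which
becomes semisimple over an algebraically closed field containing that domain.
Under this hypothesis, this confirms the formula expected in \cite[\S7]{FTT}.
Symmetric algebras which do not satisfy it are outside the scope of our
argument, and for them the methods of \cite{LP1,Do} remain the appropriate ones.

\paragraph{Laminations and positivity.}
The description of $P_\Sigma$ by higher laminations and the study of the signs of
its coefficients in $q$ \cite[Theorems 2 and 6]{FTT} are separate results, which
we do not reprove. The second combines \eqref{Eq:explicit} with a type by type
examination of Schur elements, by computer in the exceptional types. A uniform
explanation of those signs would be of interest.

\end{document}
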